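\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\Ug}{U_q\widehat{\gl}_{m|n}}
\newcommand{\Us}{U_q\widehat{\sln}_{m|n}}
\newcommand{\no}[1]{{:}#1{:}}
\allowdisplaybreaks

\begin{document}

\title[Level one modules of quantum toroidal $\gl_{m|n}$]{Level one modules of the quantum toroidal algebra associated with $\gl_{m|n}$}
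\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the level one modules of the quantum toroidal algebra $\E_{m|n}$, $m\ge2$, which are integrable with respect to $U_q\widehat{\sln}_m$. They correspond, by an equivalence of categories, to graded modules over $n$ pairs of twisted symplectic fermions equipped with an automorphism. Without the automorphism, one gets the analogous classification for $\Ug$ and $\Us$.

For all $m$, we find every submodule of the bosonic modules of Kimura--Shiraishi--Uchiyama and Bezerra--Mukhin. The conjectured description of the irreducible level one modules holds for $n=1$. For $n\geq2$ it fails in general, and we give the correct statement.
\end{abstract}

\maketitle

\section{Introduction}
The integrable level one modules of a simply laced quantum affine algebra are built from a Heisenberg algebra and a lattice, \cite{FJ}, and the construction extends to quantum toroidal algebras, \cite{S}. For the superalgebra $\Us$ one needs in addition a $\xi$-$\eta$ system, \cite{KSU}. Bezerra and Mukhin introduced the quantum toroidal algebra $\E_{m|n}$, $m\ne n$, and showed that it acts on bosonic spaces $\F_\La$ of this kind, \cite[Theorem 3.3]{BM1}.

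The modules $\F_\La$ can be reducible. A description of the irreducible highest weight modules through screening operators was conjectured for $U_q\widehat{\sln}_{2|1}$ in \cite{KSU}, see also \cite{YZ}, \cite{Ko}, and for general $m\neq n$ in \cite[Conjecture 3.5]{BM1}. We are not aware of a proof in any case. For affine Lie superalgebras, the integrable highest weight modules were classified in \cite{KW}, where those of level one were realized by free fields; see also \cite{GS} for the case $n=1$.

\medskip

In this paper we describe the whole category of integrable level one modules. We attach an $\E_{m|n}$-module $V(M)$ to every smooth graded module $M$ over $n$ pairs of twisted symplectic fermions with an automorphism $u$. The modules $M$ and $V(M)$ have the same submodules, see Theorem \ref{T1}. The modules $\F_\La$ are special cases.

Our main result is the converse, see Theorem \ref{T2}: if $m\geq2$, then every level one module which is integrable with respect to $U_q\widehat{\sln}_m$ is of the form $V(M)$. No irreducibility or highest weight assumption is made. The category is therefore governed by a Grassmann algebra on at most $2n$ generators. The same holds for $\Ug$ and $\Us$. In particular, the irreducible integrable level one $\E_{m|n}$-modules stay irreducible over the vertical subalgebra, as was expected in \cite{BM1}.

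For $m\neq n$ we only assume that $q_1,q_2,q_3$ are not roots of unity. In our normalization, Theorems \ref{T1} and \ref{T2} also cover $\E_{m|m}$, $m\geq2$.

\medskip

We then compute the characters, the possible highest weights, and the lattice of submodules of the Fock modules, see Proposition \ref{irr} and Theorems \ref{Thw}, \ref{TF}. This settles Conjecture 3.5 of \cite{BM1}, see Theorem \ref{TC}. It is true for $n=1$, once the condition $a\notin\Z$ is read as $q^{2a}\notin q^{2\Z}$ and an overlap between two of its cases is removed. For $n\geq 2$ only a part of it survives. For example, the generic modules $\F_\La$ are irreducible, but they have no highest weight vector.

\medskip

We start by factoring out the Heisenberg algebra. This is the $Z$-algebra method of \cite{LW}, quantized in \cite{J}. The fermions are those of \cite{KSU}; they go back to the bosonization of the $\beta\gamma$-system in \cite{FMS}. Lemma \ref{even} is a version of the Frenkel--Jing construction read backwards, cf. \cite{DM}. The main step is to recover the fermions, one pair at a time, inside an arbitrary integrable module. For this we turn the Serre relations into wheel conditions. That principle is known from the theory of shuffle algebras, see \cite{N}, \cite{NT}, and \cite{FJM} for the wheels of $\gl_{m|n}$. We prove the form of it that we need.

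The assumption $m\ge2$ in Theorem \ref{T2} cannot be dropped, see Section \ref{sechw}. We do not treat higher levels, and we use only the standard parity; for other parities see \cite{BM2}.

\medskip

The text is arranged as follows. Section \ref{secdef} fixes the algebras and the class of modules. In Section \ref{secfer} we construct the modules $V(M)$, and in Section \ref{secclass} we prove the classification. Section \ref{secfock} deals with irreducible modules, Fock modules, and the conjecture. The computations with Serre relations are placed in Appendix \ref{app}.

\section{Quantum toroidal \texorpdfstring{$\gl_{m|n}$}{gl(m|n)} at level one}\label{secdef}
Let $m,n\geq1$ and $N=m+n\geq3$. In this section we write down the relations at level one and define integrable modules.

\subsection{The algebras}
Let $I=\{1,\dots,N-1\}$ and $\hat I=\{1,\dots,N\}$. Indices are taken modulo $N$, so our node $N$ is the node $0$ of \cite{BM1}. Put $s_k=1$ for $1\le k\leq m$ and $s_k=-1$ for $m<k\le N$. Let $e_1,\dots,e_N$ be the standard basis of $\C^N$, with the form $(e_k,e_l)=s_k\delta_{kl}$. Set
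$$\alpha_i=e_i-e_{i+1},\qquad A_{ij}=(\alpha_i,\alpha_j),\qquad Q=\bigoplus_{i\in I}\Z\alpha_i .$$
The nodes $m$ and $N$ have parity $|i|=1$, the others have parity $|i|=0$.

Fix $p,q\in\C^\times$ and a value of $\log q$. For $a\in\C$ let $[a]=(q^a-q^{-a})/(q-q^{-1})$. We always assume that
\begin{equation}\label{gen}
q,\quad pq^{m-n},\quad pq^{n-m}\quad\text{are not roots of unity.}
\end{equation}
Set $p_{N,1}=p$, $p_{1,N}=p^{-1}$, and $p_{ij}=1$ otherwise. We write $[X,Y]_a=XY-(-1)^{|X||Y|}aYX$, $[X,Y]=[X,Y]_1$, and $\delta(z)=\sum_{k\in\Z}z^k$.

\begin{dfn}
The superalgebra $\E_{m|n}$ has generators $E^\pm_{i,k}$ of parity $|i|$ and even generators $H_{i,r}$, $K_i^{\pm1}$, where $i\in\hat I$, $k\in\Z$, $r\in\Z\setminus\{0\}$. Its relations are \eqref{K}--\eqref{S5} below.
\end{dfn}

Let $E_i^\pm(z)=\sum_kE^\pm_{i,k}z^{-k}$ and $K_i^\pm(z)=K_i^{\pm1}\exp\bigl(\pm(q-q^{-1})\sum_{r>0}H_{i,\pm r}z^{\mp r}\bigr)$.

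\medskip
\noindent{\bf Quadratic relations}
\begin{align}
&K_1\cdots K_N=1,\quad [K_i,K_j]=[K_i,H_{j,r}]=0,\quad K_iE_j^\pm(z)K_i^{-1}=q^{\pm A_{ij}}E_j^\pm(z),\label{K}\\
&[H_{i,r},H_{j,s}]=\delta_{r+s,0}\frac{[rA_{ij}][r]}{r}p_{ij}^{-r},\label{HH}\\
&[H_{i,r},E_j^\pm(z)]=\pm\frac{[rA_{ij}]}{r}p_{ij}^{-r}q^{-(r\pm|r|)/2}z^rE^\pm_j(z),\label{HE}\\
&[E_i^+(z),E_j^-(w)]=\frac{\delta_{ij}}{q-q^{-1}}\bigl(\delta(qw/z)K_i^+(w)-\delta(qz/w)K_i^-(z)\bigr),\label{EF}\\
&[E_i^\pm(z),E_j^\pm(w)]=0\qquad(A_{ij}=0),\label{EE0}\\
&(p_{ij}z-q^{\pm A_{ij}}w)E_i^\pm(z)E_j^\pm(w)\label{EE}\\
&\qquad\qquad=(-1)^{|i||j|}(p_{ij}q^{\pm A_{ij}}z-w)E_j^\pm(w)E_i^\pm(z)\qquad(A_{ij}\ne0).\notag
\end{align}

\noindent{\bf Serre relations}

In each relation the currents $a,b,c$ carry the same sign. For even $i$, $a=E_i^\pm$, and $b=E^\pm_{i+1}$ or $E^\pm_{i-1}$,
\begin{equation}\label{S3}
\Sym_{z_1,z_2}[a(z_1),[a(z_2),b(w)]_q]_{q^{-1}}=0 .
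\end{equation}
For $N\geq4$, odd $i$, and $a=E_i^\pm$, $b=E^\pm_{i+1}$, $c=E^\pm_{i-1}$,
\begin{equation}\label{S4}
\Sym_{z_1,z_2}[a(z_1),[b(w),[a(z_2),c(y)]_q]_{q^{-1}}]=0 .
\end{equation}
For $N=3$, with $a,b$ the two odd currents and $c$ the even one,
\begin{equation}\label{S5}
\begin{aligned}
\Sym_{z_1,z_2}\Sym_{w_1,w_2}\Bigl(&[a(z_1),[b(w_1),[a(z_2),[b(w_2),c(y)]_q]]]_{q^{-1}}\\
-&[b(w_1),[a(z_1),[b(w_2),[a(z_2),c(y)]_q]]]_{q^{-1}}\Bigr)=0 .
\end{aligned}
\end{equation}

For $m\neq n$ this is the algebra of \cite[Definition 2.1]{BM1} at level $(1,0)$, that is, with $C=q$ and $K=1$. Indeed, replace $z$ by $d^{-(s_1+\dots+s_i)}z$ in the currents of node $i$ there, write $E^+,E^-$ for $E,F$, and put $p=d^{n-m}$. Then \eqref{gen} says that $q_1=dq^{-1}$, $q_2=q^2$, $q_3=d^{-1}q^{-1}$ are not roots of unity. For $m=n$ the parameter $p$ is independent.

Omitting the generators $E_{N,k}^\pm$ and the relations which involve them, we get the vertical algebra $\Ug$ at level one. If $m\neq n$ and we also omit $H_{N,r}$, we get $\Us$ at level one. Below, $\A$ is any of these three algebras. We put $J=I$ for $\A=\Us$ and $J=\hat I$ otherwise. Statements about the currents of node $N$ apply only to $\A=\E_{m|n}$.

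\subsection{Integrable modules}
Fix $\la\in\Z^m\times\C^n$. A {\it weight module} is an $\A$-module $V=\bigoplus_{\mu\in\la+Q}V_\mu$ such that $H_{i,r}V_\mu\subset V_\mu$, $E^\pm_{i,k}V_\mu\subset V_{\mu\pm\alpha_i}$, and $K_i$ acts on $V_\mu$ by $q^{(\alpha_i,\mu)}$. The parity of $V_\mu$ is $\sum_{k>m}(\mu_k-\la_k)$ modulo $2$. Submodules and morphisms respect the grading.

If $m\ne n$, the grading is determined by the $K_i$. In this case any module with diagonalizable $K_i$, whose eigenvalues are in $q^\Z$ for $i<m$, is a direct sum of weight modules for various $\la$.

Let $\deg E^\pm_{i,k}=k$, $\deg H_{i,r}=r$, $\deg K_i=0$. A module is {\it admissible} over a graded subalgebra if every vector is killed by all elements of large enough degree in that subalgebra. Let $\mathcal H$ be the subalgebra generated by the $H_{j,r}$, $j\in J$. Let $U_i$ be generated by $\mathcal H$, $K_i^{\pm1}$, and the $E^\pm_{i,k}$.

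\begin{dfn}
A weight module is {\it smooth} if it is admissible over $\mathcal H$ and every vector is killed by the $E^\pm_{i,k}$ with $k\gg0$. A smooth module is {\it integrable} if, for $1\le i<m$, it is admissible over $U_i$ and all $E_{i,k}^\pm$ are locally nilpotent.
\end{dfn}

Modules which are admissible over $\A$, as in \cite{BM1}, satisfy all these conditions except possibly local nilpotence. This applies to highest weight modules.

We use series whose exponents lie in a coset of $\Z$ in $\C$. Such a series of operators is a {\it field} if on each vector its exponents are bounded below. A series in several variables is {\it regular} if on each vector this holds for all variables at once. Variables of a regular series can be specialized, e.g., $w=qz$. The product of two supercommuting fields is regular. A rational function which multiplies $X(z)Y(w)$ is expanded in the region $|z|\gg|w|$.

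\section{Level one modules, fermionic picture}\label{secfer}
In this section we remove the Heisenberg algebra from the relations, and solve the remaining ones with fermions.

\subsection{Heisenberg algebra}
The determinant of the matrix $([rA_{ij}]p_{ij}^{-r})_{i,j\in J}$ equals
\begin{align*}
&\pm[r]^N\bigl(p^r+p^{-r}-q^{r(m-n)}-q^{r(n-m)}\bigr)&&(J=\hat I),\\
&\pm[r]^{N-2}[r(m-n)]&&(J=I).
\end{align*}
It is not zero by \eqref{gen}. Hence the Fock space $\F$ of $\mathcal H$ is irreducible. By \cite[Lemma 9.13]{Ka}, a smooth module has the form $V=\F\otimes\Omega$, where $\Omega=\bigoplus_\mu\Omega_\mu$ is the common kernel of the $H_{j,r}$, $r>0$. Submodules and morphisms are likewise determined by their restrictions to $\Omega$. Set
\begin{align*}
\Gamma_i^+(z)&=\exp\Bigl(\sum_{r>0}\frac{H_{i,-r}}{[r]}q^{-r}z^r\Bigr)\exp\Bigl(-\sum_{r>0}\frac{H_{i,r}}{[r]}z^{-r}\Bigr),\\
\Gamma_i^-(z)&=\exp\Bigl(-\sum_{r>0}\frac{H_{i,-r}}{[r]}z^r\Bigr)\exp\Bigl(\sum_{r>0}\frac{H_{i,r}}{[r]}q^rz^{-r}\Bigr).
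\end{align*}
These currents satisfy \eqref{HE}. So, if we multiply $E_i^\pm(z)$ on the left and on the right by the inverses of the two exponentials, the result commutes with $\mathcal H$. Thus \eqref{HE} is equivalent to the existence of fields $X_i^\pm(z)$ on $\Omega$, of weight $\pm\alpha_i$, such that on $\F\otimes\Omega_\mu$
\begin{equation}\label{red}
E_i^\pm(z)=t_i^{\pm(\mu_i-\la_i)+(1\mp1)/2}\,z^{\pm(\alpha_i,\mu)+A_{ii}/2}\;\Gamma_i^\pm(z)\otimes X_i^\pm(z),\qquad t_i=-p_{i,i-1}.
\end{equation}
The exponents of $X_i^\pm(z)$ lie in $\mp(\alpha_i,\la)+\Z$. We call $X_i^\pm(z)$ the {\it reduced currents}. Put
$$P=P(z,w)=\frac{(z-qw)(z-q^{-1}w)}{zw},\qquad \Delta_h(x)=\sum_{r\in h+\Z}[r]x^r .$$
Note that $P\Delta_h(w/z)=0$, that $\Delta_h(z/w)=-\Delta_{-h}(w/z)$, and that $\Delta_0(w/z)$ is the difference of the two expansions of $P^{-1}$. For regular $Y$, we have $\Delta_h(w/z)Y(z,w)=0$ if and only if $Y$ vanishes at $w=qz$ and at $w=q^{-1}z$.

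\begin{prop}\label{Zalg}
Given \eqref{red}, the relations \eqref{EF}--\eqref{EE} are equivalent to the following ones. Here $\ep,\ep'\in\{\pm1\}$.
\begin{itemize}
\item[(R1)] $[X_i^\ep(z),X_j^{\ep'}(w)]=0$ if $A_{ij}=0$ and $(j,\ep')\neq(i,-\ep)$, or if $A_{ij}=-1$ and $\ep=\ep'$.
\item[(R2)] $(p_{ij}z-w)[X_i^+(z),X_j^-(w)]=0$ if $A_{ij}=-1$.
\item[(R3)] $P\,[X_i^\pm(z),X_j^\pm(w)]=0$ if $A_{ij}=1$.
\item[(R4)] If $A_{ij}=1$ and $\ep=-\ep'$, or if $A_{ij}=-2$ and $\ep=\ep'$, then
$$(z-w)^{-1}X_i^\ep(z)X_j^{\ep'}(w)+(-1)^{|i||j|}(w-z)^{-1}X_j^{\ep'}(w)X_i^\ep(z)=0 .$$
Equivalently, the two fields supercommute and their product vanishes at $z=w$.
\item[(R5)] $(z-w)(z-q^2w)(z-q^{-2}w)[X_i^\pm(z),X_i^\pm(w)]=0$ if $A_{ii}=2$.
\item[(R6)] $P^{-A_{ii}/2}X_i^+(z)X_i^-(w)-(-1)^{|i|}P^{-A_{ii}/2}X_i^-(w)X_i^+(z)=\Delta_{(\alpha_i,\la)}(w/z)$.
\end{itemize}
\end{prop}
\begin{proof}
Let $g_0=1$, $g_{\pm1}(x)=(1-x)^{\pm1}$, $g_{\pm2}(x)=((1-qx)(1-q^{-1}x))^{\pm1}$, and $\tau=q^{-(\ep+\ep')/2}$. By \eqref{HH},
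$$\Gamma_i^\ep(z)\Gamma_j^{\ep'}(w)=g_{\ep\ep'A_{ij}}\Bigl(\frac{\tau w}{p_{ij}z}\Bigr)\no{\Gamma_i^\ep(z)\Gamma_j^{\ep'}(w)},$$
where the normal ordering puts the $H_{i,r}$, $r>0$, on the right. The normally ordered factor can be cancelled from each relation.

The scalars in \eqref{red} contribute $(t_i^{(\alpha_j)_i}z^{A_{ij}})^{\ep\ep'}$ to $E_i^\ep(z)E_j^{\ep'}(w)$, besides a factor common to both orders. For $j=i+1$, the two orders therefore acquire, up to a common factor, the coefficients
$$(p_{ij}z-\tau w)^{\ep\ep'A_{ij}}\qquad\text{and}\qquad(\tau p_{ij}z-w)^{\ep\ep'A_{ij}} .$$
For $j=i$ and $\ep=\ep'$, the coefficients are $((z-w)(z-\tau^2w))^{A_{ii}/2}$ and the same with $z,w$ exchanged. Substitution gives (R1)--(R5).

Finally, $\no{\Gamma_i^+(qw)\Gamma_i^-(w)}=K_i^{-1}K_i^+(w)$ and $\no{\Gamma_i^+(z)\Gamma_i^-(qz)}=K_iK_i^-(z)$. So on $\Omega_\mu$, with $h=(\alpha_i,\mu)$, relation \eqref{EF} for $i=j$ says that $(z/w)^h$ times the left side of (R6) is $\sum_{k\in\Z}[k+h](w/z)^k$. This is (R6).
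\end{proof}

\subsection{Symplectic fermions}
For $\mu\in\C^N$ let $\bar\mu=(\mu_{m+1},\dots,\mu_N)$. Let $\D_\la$ be the superalgebra with odd generators $\eta_{k,r}$, $\zeta_{k,-r}$, where $m<k\le N$ and $r\in\la_k+\Z$, and relations
\begin{equation}\label{SF}
[\eta_{k,r},\zeta_{l,-s}]=\delta_{kl}\delta_{rs}[r],\qquad[\eta_{k,r},\eta_{l,s}]=[\zeta_{k,-r},\zeta_{l,-s}]=0 .
\end{equation}
If $\A=\E_{m|n}$, we adjoin an even invertible central element $u$. We grade $\D_\la$ by $\Z^n$, giving $\eta_{k,r}$, $\zeta_{k,-r}$, $u$ the weights $-\bar e_k$, $\bar e_k$, $0$. The series
$$\eta_k(z)=\sum_r\eta_{k,r}z^{-r},\qquad\zeta_k(z)=\sum_r\zeta_{k,-r}z^{r}$$
satisfy $[\eta_k(z),\zeta_k(w)]=\Delta_{\la_k}(w/z)$. A {\it smooth} $\D_\la$-module is a module graded by $\bar\la+\Z^n$ on which these series are fields.

Call $k>m$ {\it resonant} if $q^{2\la_k}\in q^{2\Z}$, and let $R$ be the set of resonant indices. For $k\in R$ there is a unique $r_k\in\la_k+\Z$ with $[r_k]=0$. For $k\notin R$ put $r_k=\la_k$. Let $G_R\subset\D_\la$ be generated by $\eta_{k,r_k},\zeta_{k,-r_k}$, $k\in R$, and by $u^{\pm1}$ if present. It is a Grassmann algebra on $2|R|$ generators over $\C$ or $\C[u^{\pm1}]$.

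\begin{lem}\label{cliff}
For a smooth $\D_\la$-module $M$, let $M^0$ be the common kernel of $\eta_{k,r}$ $(r>r_k)$, $\zeta_{k,-r}$ $(r<r_k)$, and $\eta_{k,r_k}$ $(k\notin R)$. Then $M\mapsto M^0$ is an equivalence with the category of $(\bar\la+\Z^n)$-graded $G_R$-modules.
\end{lem}
\begin{proof}
Divide $\zeta_{k,-r}$ by $[r]$ whenever $[r]\neq0$. The generators outside $G_R$ then form a Clifford algebra which supercommutes with $G_R$, and the listed ones are its annihilation operators. Each vector is killed by all but finitely many of them. Hence $M$ is the tensor product of $M^0$ and the exterior algebra on the creation operators.
\end{proof}

The next computation is used both in the construction and in the classification. Put $\pi_a(x)=[a]x^{a-1}-[a-1]x^a$. The identity $[a][b+1]-[a-1][b]=[a+b]$ gives
\begin{equation}\label{pi}
\pi_a(z/w)\,\Delta_b(w/z)=\Delta_{b-a}(w/z).
\end{equation}
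Since $\pi_a(q^{\pm1})=1$, multiplication by $\pi_a(z/w)$ is injective on series killed by $P$.

\begin{lem}\label{prod}
Let $Y^\pm(z)$ be odd fields which supercommute with $\eta=\eta_k$ and $\zeta=\zeta_k$. Then $P\eta(w)\zeta(z)$ is regular and
$$P\,[\zeta(z)Y^+(z),\eta(w)Y^-(w)]=\bigl(P\eta(w)\zeta(z)\bigr)\,[Y^+(z),Y^-(w)].$$
If $P[Y^+(z),Y^-(w)]=0$, the right side equals $\pi_{\la_k}(z/w)[Y^+(z),Y^-(w)]$.
\end{lem}
\begin{proof}
The first two claims follow from $P\zeta(z)\eta(w)=-P\eta(w)\zeta(z)$. Define a normal ordering by putting $\eta_{k,r}$ $(r\geq\la_k)$ and $\zeta_{k,-r}$ $(r<\la_k)$ on the right. Then $\eta(w)\zeta(z)=\no{\eta(w)\zeta(z)}+\sum_{r\geq\la_k}[r](z/w)^r$. The first term is regular, and $P$ times the second one is $\pi_{\la_k}(z/w)$.
\end{proof}

\subsection{The modules \texorpdfstring{$V(M)$}{V(M)}}
For a smooth $\D_\la$-module $M$, set
$$\Omega=\bigoplus_{\mu\in\la+Q}M_{\bar\mu}\,e^\mu,\qquad V(M)=\F\otimes\Omega .$$
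With the convention $\eta_k(z)=\zeta_k(z)=1$ for $1\le k\leq m$, define fields on $M$ by
\begin{equation}\label{X}
\begin{aligned}
X_i^+(z)&=\zeta_i(z)\eta_{i+1}(z),&\qquad X_i^-(z)&=\eta_i(z)\zeta_{i+1}(z)\qquad(i\in I),\\
X_N^+(z)&=u\,\zeta_N(z),&X_N^-(z)&=-u^{-1}\eta_N(z).
\end{aligned}
\end{equation}
They act on $\Omega$ by $X_i^\pm(z)(ve^\mu)=(X_i^\pm(z)v)e^{\mu\pm\alpha_i}$.

\begin{thm}\label{T1}
Formulas \eqref{red} and \eqref{X} make $V(M)$ an integrable $\A$-module. The functor $M\mapsto V(M)$ is exact and fully faithful. Every submodule of $V(M)$ equals $V(M')$ for a unique graded submodule $M'\subset M$.
\end{thm}
\begin{proof}
The field $X_i^\pm$ has parity $|i|$. Two different nodes share a fermion index only when $A_{ij}=1$. With \eqref{SF} this gives (R1)--(R5). Indeed, in (R3) the bracket is a multiple of a series $\Delta_h$, and in (R4) both factors contain the same fermion. Relation (R6) is immediate for $i\le m$ and $i=N$. For $m<i<N$ it follows from Lemma \ref{prod} and \eqref{pi}. The Serre relations are checked in Lemma \ref{serre}.

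The module is clearly smooth. For $i<m$, the space $\F\otimes v\,e^{\mu+\Z\alpha_i}$ is stable under $U_i$. Give $H_{j,-r}$ energy $r$ and $e^{\mu'}$ energy $(\mu',\mu')/2$. An element of degree $k$ then lowers the energy by $k$. The energy is bounded below, and its minimum in weight $\mu+l\alpha_i$ grows like $l^2$. This proves integrability.

A submodule of $V(M)$ is $\F\otimes\Omega'$, where $\Omega'$ is graded and stable under the reduced currents. For $i<m$ these currents are the shifts $e^\mu\mapsto e^{\mu\pm\alpha_i}$. So $\Omega'$ comes from a graded subspace $M'\subset M$ stable under \eqref{X}. We have $\eta_{m+1}=X_m^+$, $\zeta_{m+1}=X_m^-$, and for $m<i<N$
$$[\eta_{i,r},X_i^+(z)]=[r]z^r\eta_{i+1}(z),\qquad[\zeta_{i,-r},X_i^-(z)]=[r]z^{-r}\zeta_{i+1}(z).$$
In the same way $u^{\pm1}$ are obtained from $X_N^\pm$. Hence $M'$ is a $\D_\la$-submodule. The same argument applies to morphisms. Exactness is clear.
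\end{proof}

\section{Classification}\label{secclass}
In this section we prove the converse of Theorem \ref{T1}.

\begin{thm}\label{T2}
Let $m\geq2$. Every integrable $\A$-module is isomorphic to $V(M)$ for a smooth $\D_\la$-module $M$. Consequently, the category of integrable $\A$-modules with weights in $\la+Q$ is equivalent to the category of $\Z^n$-graded $G_R$-modules.
\end{thm}

The second claim follows from the first one by Theorem \ref{T1} and Lemma \ref{cliff}. For the proof of the first one, fix an integrable module $V=\F\otimes\Omega$.

\subsection{The nodes \texorpdfstring{$i<m$}{i<m}}

\begin{lem}\label{even}
For $i<m$, the fields $X_i^\pm(z)$ do not depend on $z$ and are inverse to each other.
\end{lem}
\begin{proof}
Write $X_i^\pm(z)=\sum_{k\in\Z}X_k^\pm z^{-k}$. Multiplying (R6) by $P$, we see that $X_i^+(z)$ and $X_i^-(w)$ commute. Then (R6) becomes $\Delta_0(w/z)(X_i^+(z)X_i^-(w)-1)=0$, that is,
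\begin{equation}\label{inv}
X_i^+(qw)X_i^-(w)=X_i^+(q^{-1}w)X_i^-(w)=1 .
\end{equation}
Fix a weight vector $v\in\Omega$. Let $\Omega^D$ be the span of the vectors $X^{\ep_1}_{k_1}\cdots X^{\ep_l}_{k_l}v$ with $k_1+\dots+k_l=D$.

We claim that $\Omega^D=0$ for $D\gg0$. The external direct sum $\bigoplus_d(U_i)_dv$ is a $U_i$-module, graded by the degree $d$ and by the integer $h$ such that $K_i=q^h$. By admissibility, $d$ is bounded above. For each $k$, the elements $E^+_{i,k}$, $E^-_{i,-k}$, $q^kK_i$ satisfy the relations of $U_q\sln_2$, and they act locally finitely. Hence, if $(d,h)$ occurs, so does $(d-k(h+k),-h-2k)$. This reflection preserves $d+h^2/4$, and for a suitable $k$ it moves $h$ to $0$ or $1$. So $d+h^2/4$ is bounded above. By \eqref{red}, $X_k^\pm$ raises $d+h^2/4$ by $k$, and the claim follows.

The modes act on the external direct sum $\bigoplus_D\Omega^D$. We show by descending induction on $D$ that all $X_k^\pm$ with $k<0$ kill $\Omega^D$. By the induction hypothesis, $\bigoplus_{D'>D}\Omega^{D'}$ is stable under the modes. After factoring it out, we may assume that the positive modes kill $\Omega^D$. The constant term of \eqref{inv} shows that $X_0^+$ and $X_0^-$ are mutually inverse on $\Omega^D$. Let $k>0$, and suppose that $X^\pm_{-l}$ kill $\Omega^D$ for $0<l<k$. The coefficient of $w^k$ in \eqref{inv} gives, for both signs,
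$$q^{\pm k}X^+_{-k}X_0^-+X^-_{-k}X_0^+=0\quad\text{on }\Omega^D .$$
So $X^\pm_{-k}$ kill $\Omega^D$ as well.

Thus on $\bigoplus_D\Omega^D$ the fields are power series in $w^{-1}$ with operator coefficients. Such series form an associative algebra, in which $X_i^+(qw)$ and $X_i^+(q^{-1}w)$ are both inverse to $X_i^-(w)$. They must be equal. Since $q$ is not a root of unity, $X_i^+$ is constant, and so is $X_i^-$.
\end{proof}

By (R1) and Lemma \ref{even}, the operators $X_i^\pm$, $i<m$, commute with all reduced currents. We use them to identify the spaces $\Omega_\mu$ with the same $\bar\mu$. This gives $\Omega=\bigoplus_\mu M_{\bar\mu}e^\mu$ for a graded space $M$. The reduced currents act on $M$, and $X_i^\pm=1$ for $i<m$.

\subsection{Extracting the fermions}
We prove the following by induction on $i=m+1,\dots,N$.
\begin{itemize}
\item[$(*_i)$] There are fields $\eta_k,\zeta_k$ on $M$, $m<k\le i$, which satisfy \eqref{SF}. They supercommute with $X_j^\pm$ for $k<j\le N$, and \eqref{X} holds for the nodes $1,\dots,i-1$.
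\end{itemize}
For $i=m+1$ take $\eta_{m+1}=X_m^+$, $\zeta_{m+1}=X_m^-$, and use (R1), (R6). Here we use $m\geq2$: the node $m$ is not adjacent to any $j>m+1$.

We will repeatedly {\it cancel} fermions. Choose $r\in\la_k+\Z$ with $[r][r+1]\ne0$. Then
\begin{equation}\label{cancel}
[\eta_{k,r},\zeta_k(z)]=[r]z^r,\qquad[\eta_{k,r+1},[\eta_{k,r},\zeta_k(z)\zeta_k(w)]]=[r][r+1](zw)^r(w-z).
\end{equation}
So, if all other factors in an identity supercommute with $\eta_k$, we can remove a factor $\zeta_k(z)$, or replace $\zeta_k(z)\zeta_k(w)$ by $w-z$. The same holds with $\eta_k$ and $\zeta_k$ exchanged.

Assume $(*_i)$, and write $\eta=\eta_i$, $\zeta=\zeta_i$, $X^\pm=X_i^\pm$.

\begin{lem}\label{double}
We have
\begin{gather}
[\zeta(z),X^+(w)]=0,\qquad\zeta(w)X^+(w)=0,\qquad P\,[\eta(z),X^+(w)]=0,\label{a}\\
[\eta(z_1),[\eta(z_2),X^+(w)]]=0.\label{b}
\end{gather}
The same holds with $(\eta,\zeta,X^+)$ replaced by $(\zeta,\eta,X^-)$.
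\end{lem}
\begin{proof}
We treat $X^+$. The argument for $X^-$ is obtained by exchanging the roles of $\eta$ and $\zeta$ and inverting $q$. Equations \eqref{a} are (R3) and (R4) for the nodes $i-1$, $i$, after we cancel $\eta_{i-1}$ or $\zeta_{i-1}$ if $i>m+1$.

By \eqref{a}, the series
$$\Psi(z_1,z_2,w)=P(z_1,w)P(z_2,w)\,\eta(z_1)\eta(z_2)X^+(w)$$
is regular and skew-symmetric in $z_1,z_2$. The left side of \eqref{b} equals $\Delta_0(w/z_1)\Delta_0(w/z_2)\Psi$. By skew-symmetry, it is enough to show that
$$\Psi_0(w)=\Psi(qw,q^{-1}w,w)$$
is zero. We apply Lemma \ref{wheel} and formula \eqref{Phi}.

If $i>m+1$, the cubic relation shows that $(z_1-z_2)^{-1}\zeta_{i-1}(z_1)\zeta_{i-1}(z_2)\Psi$ vanishes at $z_1=qw$, $z_2=q^{-1}w$. Cancelling $\zeta_{i-1}(z_1)\zeta_{i-1}(z_2)$, we get $\Psi_0=0$.

If $i=m+1$ and $N\geq4$, the quartic relation gives $\Psi_0=0$ directly, because $X_{m-1}^+=1$.

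The remaining case is $(m,n)=(2,1)$, $i=3$. The quintic relation gives
$$P(qw,w_2)P(q^{-1}w,w_2)\Psi_0(w)X^+(w_2)=0 .$$
The polynomial factor is invertible in the region $|w|\gg|w_2|$, so $\Psi_0(w)X^+(w_2)=0$. The field $X^-$ supercommutes with $\eta$ by (R4), and $P[X^+,X^-]=0$ by (R6). Hence $P(w,y)[\Psi_0(w),X^-(y)]=0$. It follows that
$$P(w,y)\Psi_0(w)\,[X^+(w_2),X^-(y)]=0 .$$
By (R6), the last bracket is a nonzero scalar series. Taking a coefficient in $w_2$, we get $P(w,y)\Psi_0(w)=0$, and so $\Psi_0=0$.
\end{proof}

Fix $r\in\la_i+\Z$ with $[r]\ne0$ and define
$$Y^+(w)=[r]^{-1}w^{-r}[\eta_{i,r},X^+(w)],\qquad Y^-(w)=[r]^{-1}w^{r}[\zeta_{i,-r},X^-(w)].$$
The field $Y^+$ supercommutes with $\eta$ by \eqref{b}. It supercommutes with $\zeta$ by \eqref{a} and the Jacobi identity. The same holds for $Y^-$. Taking the bracket of $\eta_{i,r}$ with $\zeta(w)X^+(w)=0$, and similarly for $X^-$, we obtain
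\begin{equation}\label{div}
X^+(w)=\zeta(w)Y^+(w),\qquad X^-(w)=\eta(w)Y^-(w).
\end{equation}
By construction, $Y^\pm$ also supercommute with $\eta_k,\zeta_k$ for $k<i$, and with $X_j^\pm$ for $j>i+1$.

Let $i<N$. Then $Y^\pm$ are odd. Insert \eqref{div} into (R4) for the node $i$ and cancel $\zeta(z)\zeta(w)$ or $\eta(z)\eta(w)$. The factor $w-z$ from \eqref{cancel} removes the denominators, and we get $[Y^\pm(z),Y^\pm(w)]=0$. By Lemma \ref{prod}, relation (R6) reads
$$\bigl(P\eta(w)\zeta(z)\bigr)[Y^+(z),Y^-(w)]=\Delta_{\la_{i+1}-\la_i}(w/z).$$
Take brackets with $\eta_{i,r}$ and $\zeta_{i,-r}$. The right side is a scalar, so $P[Y^+(z),Y^-(w)]=0$. Now Lemma \ref{prod} and \eqref{pi} give $[Y^+(z),Y^-(w)]=\Delta_{\la_{i+1}}(w/z)$. The fields $\eta_{i+1}=Y^+$ and $\zeta_{i+1}=Y^-$ have the required exponents and weights, and $(*_{i+1})$ holds.

This proves Theorem \ref{T2} for $\Ug$ and $\Us$.

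\subsection{The node \texorpdfstring{$N$}{N}}
Let $\A=\E_{m|n}$ and $i=N$. Now the fields $Y^\pm$ in \eqref{div} are even, have weight zero and integer exponents, and commute with all fermions. Cancelling $\zeta(z)\zeta(w)$ in (R1), we get
$$(z-w)[Y^+(z),Y^+(w)]=0 .$$
Relation (R6) reads
$$\zeta(z)\eta(w)Y^+(z)Y^-(w)+\eta(w)\zeta(z)Y^-(w)Y^+(z)=-\Delta_{\la_N}(z/w).$$
Taking brackets with $\eta_{N,r}$ and $\zeta_{N,-r}$, we see that $Y^+$ and $Y^-$ commute. Therefore $(Y^+(z)Y^-(w)+1)\Delta_{\la_N}(z/w)=0$, that is, $Y^+(q^{\pm1}w)Y^-(w)=-1$.

The series $(z_1-z_2)Y^+(z_1)Y^-(w)Y^+(z_2)$ is regular. Set $z_1=qw$ and $z_2=q^{-1}w$, in either order. Comparing the results, we get $Y^+(q^{-1}w)=Y^+(qw)$. Hence $Y^+$ is a constant operator $u$, and $Y^-=-u^{-1}$. Thus $V=V(M)$, and Theorem \ref{T2} is proved. \qed

\begin{cor}\label{ext}
Let $m\geq2$. Every integrable $\Ug$-module extends to an $\E_{m|n}$-module, and the extensions are parametrized by the automorphisms of the module. Every irreducible integrable $\E_{m|n}$-module is irreducible over $\Ug$.
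\end{cor}
\begin{proof}
The fermions are determined by the action of $\Ug$, and an extension is a choice of $u$. On an irreducible module $u$ is a scalar, see Section \ref{secirr}.
\end{proof}

\section{Fock modules and screenings}\label{secfock}
In this section we describe the irreducible modules and locate them in the Fock modules. Any $m\geq1$ is allowed unless stated otherwise.

\subsection{Irreducible modules}\label{secirr}
The odd generators of $G_R$ generate a nilpotent ideal. So an irreducible graded $G_R$-module is one-dimensional, and $u$ acts on it by a scalar, which we suppress from the notation. For $\ell=(\ell_{m+1},\dots,\ell_N)\in\Z^n$, let $L(\la,\ell)=V(M)$, where $M^0=\C$ has weight $(r_k-\ell_k)_{k>m}$. For $x\in\la_k+\Z$ define
$$b_k(x)=\begin{cases}x&(k\le m),\\ \ell_k+1&(k\in R,\ x>r_k-\ell_k),\\ \ell_k&(\text{otherwise}).\end{cases}$$
Choose functions $\en_k$ with $\en_k(x)-\en_k(x-1)=b_k(x)$, and put $\en(\mu)=\sum_k\en_k(\mu_k)$. Each $\en_k$ is convex.

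We grade $L(\la,\ell)$ by {\it energy}: $H_{j,-r}$, $\eta_{k,-r}$, $\zeta_{k,-r}$ have energy $r$, and $e^\mu$ has energy $(\mu,\mu)/2$. By \eqref{red}, an element of $\A$ of degree $k$ lowers the energy by $k$.

\begin{prop}\label{irr}
The modules $L(\la,\ell)$ are irreducible and pairwise non-isomorphic. If $m\geq2$, they are all the irreducible integrable modules with weights in $\la+Q$. Up to an overall power of $x$, the character of $L(\la,\ell)$ with respect to weight and energy is
$$\prod_{r\geq1}(1-x^r)^{-|J|-n}\sum_{\mu\in\la+Q}e^\mu x^{\en(\mu)}\prod_{k\in R}\ \sum_{l\geq0}(-1)^lx^{l(l+1)/2+l|\mu_k-r_k+\ell_k|}.$$
\end{prop}
\begin{proof}
The first two claims follow from Lemma \ref{cliff} and Theorems \ref{T1}, \ref{T2}. In each weight $\mu$ there is a vector $v_\mu$ of least energy, unique up to a scalar. It is obtained from $M^0$ by applying consecutive creation operators. For $k>m$, passing from $\mu_k=y$ to $\mu_k=y-1$ amounts to applying $\eta_{k,r}$ with $r=y+b_k(y)-1$. Adding the change of $(\mu,\mu)/2$, we find that the energy drops by $b_k(y)-1/2$. The last statement also holds for $k\le m$. Since $\sum_k\mu_k$ is fixed, the energy of $v_\mu$ is $\en(\mu)$ plus a constant.

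By the Jacobi triple product, a non-resonant pair of fermions contributes $\prod_r(1-x^r)^{-1}$ in each weight. For a resonant pair we must also divide by the factor of the missing zero mode. This produces the sum over $l$.
\end{proof}

The same description shows that the lowest term of $E_i^+(z)v_\mu$ is a nonzero multiple of
\begin{equation}\label{lead}
z^{\en(\mu+\alpha_i)-\en(\mu)}\,v_{\mu+\alpha_i}.
\end{equation}

\subsection{Highest weights}\label{sechw}
Let $m\neq n$, and let $\A$ be $\Ug$ or $\Us$. A {\it highest weight vector} is a nonzero weight vector killed by the $E^+_{i,0}$, $i\in I$, and by all elements of positive degree. Let $\La_0=\La_N,\La_1,\dots,\La_{N-1}$ be the fundamental weights, normalized by $(\alpha_i,\La_j)=\delta_{ij}$ as in \cite{BM1}. For $\La$ of level one, let $V(\La)$ be the irreducible module generated by a highest weight vector on which $K_i=q^{(\alpha_i,\La)}$, $i\in I$. We assume $(\alpha_i,\La)\in\Z$ for $i<m$. For $m\le i<N$, the sign of $K_i$ can be changed by the automorphism $K_i\mapsto-K_i$, $K_N\mapsto -K_N$, $E_i^+\mapsto-E_i^+$.

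For $S\subset R$, let $\ell_S\in\Z^n$ have coordinates $-1$ on $S$ and $0$ elsewhere.

\begin{thm}\label{Thw}
Up to these changes of signs, $V(\La)$ is isomorphic to some $L(\la,\ell)$ if and only if $\La$ is one of the weights
$$\La_i\quad(0\le i<m),\qquad\qquad a\La_{t-1}+(1-a)\La_t\quad(m<t\le N,\ a\in\C).$$
For $m\geq2$ this is the list of all integrable $V(\La)$ of level one. Explicitly,
\begin{align*}
&V(\La_i)\simeq L(\la,0),&&\la=e_1+\dots+e_i,\\
&V(a\La_{t-1}+(1-a)\La_t)\simeq L(\la,\ell_S),&&\la=ae_t+e_{t+1}+\dots+e_N,
\end{align*}
where $S=\{k\in R\mid\la_k>r_k\}$.
\end{thm}
\begin{proof}
A highest weight vector of $L(\la,\ell)$ generates the module, so it has least energy. By \eqref{lead}, the highest weight vectors are the multiples of those $v_\mu$ for which $\mu$ minimizes $\en$ on $\la+Q$ and $\en(\mu+\alpha_i)>\en(\mu)$ for all $i\in I$.

By convexity, $\mu$ is a minimum if and only if there is $\theta\in\Z$ with $b_k(\mu_k)\le\theta\le b_k(\mu_k+1)$ for all $k$. Say that $k$ has type $+$, $-$, or $0$ if this pair of values of $b_k$ is $(\theta,\theta+1)$, $(\theta-1,\theta)$, or $(\theta,\theta)$, respectively. Type $0$ occurs only for $k>m$. The inequality $\en(\mu+\alpha_i)>\en(\mu)$ means that $i$ has type $+$ or $i+1$ has type $-$. So the condition is that, for some $t$, all $k<t$ have type $+$ and all $k>t$ have type $-$.

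Put $y_k=s_k\mu_k-\theta$, so that $(\alpha_i,\mu)=y_i-y_{i+1}$. Put also $r_k=0$ for $k\le m$. By the definition of $b_k$, we have $y_k=-r_k$ for type $+$ and $y_k=-r_k-1$ for type $-$. In both cases $q^{r_k}=\pm1$. Hence, up to signs, $\La=a\La_{t-1}+(1-a)\La_t$ with $a=-y_t$. If $t\le m$, then $a\in\{0,1\}$. So $\La$ is in the list.

In the two explicit cases, the criterion holds for $\mu=\la$, with $\theta=1$ and $\theta=0$, respectively. The claim on integrability follows from Proposition \ref{irr}.
\end{proof}

For $m=1$ every $V(\La)$ is integrable in our sense. Their highest weights depend on $n\geq2$ parameters, while the list consists of finitely many lines. So Theorem \ref{T2} fails for $m=1$.

\subsection{Fock modules}
Consider the Clifford algebra with generators $\eta_{k,r}$, $\xi_{k,-r}$, where $m<k\le N$, $r\in\la_k+\Z$, and with nonzero brackets $[\eta_{k,r},\xi_{k,-r}]=1$. Let $W_\la$ be its irreducible module generated by a vector of weight $\bar\la$ which is killed by $\eta_{k,r}$ $(r\geq\la_k)$ and $\xi_{k,-r}$ $(r<\la_k)$. We make $W_\la$ a smooth $\D_\la$-module by setting $\zeta_{k,-r}=[r]\xi_{k,-r}$ and letting $u$ be a scalar. The {\it Fock module} is
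$$\F(\la)=V(W_\la).$$
For $k\in R$, the {\it screening operator} $\eta_{k,r_k}$ supercommutes with $\D_\la$. Its kernel is thus a submodule of $W_\la$, and we use the same notation for the corresponding submodule of $\F(\la)$.

\begin{thm}\label{TF}
The submodules of $\F(\la)$ are in an inclusion preserving bijection with the families of subsets of $R$ which are closed under passing to subsets. The composition factors are $L(\la,\ell_S)$, $S\subset R$, each with multiplicity one.

In particular, $\F(\la)$ has length $2^{|R|}$, and it is irreducible if and only if $R=\emptyset$. Its only irreducible submodule is $\bigcap_{k\in R}\ker\eta_{k,r_k}\simeq L(\la,0)$. Its only maximal submodule is $\ker\prod_{k\in R}\eta_{k,r_k}$, with quotient $L(\la,\ell_R)$.
\end{thm}
\begin{proof}
The space $W_\la^0$ has a basis $w_S=\bigl(\prod_{k\in S}\xi_{k,-r_k}\bigr)w_\emptyset$, $S\subset R$, where $w_\emptyset$ has weight $(r_k)_{k>m}$. These vectors have distinct weights. For $k\in R$, the operator $\zeta_{k,-r_k}$ is zero. The operator $\eta_{k,r_k}$ sends $w_S$ to $\pm w_{S\setminus\{k\}}$ if $k\in S$, and to zero otherwise. Apply Lemma \ref{cliff} and Theorem \ref{T1}.
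\end{proof}

\subsection{The conjecture}
Let $m\ne n$ and $\La(a)=(1-a)\La_0+a\La_m$. The modules $\F_\La$ of \cite[Theorem 3.3]{BM1} are defined for the weights $\La$ in the following table, to which we attach $\la$ as shown.
\begin{align*}
&\La=\La_i\quad(0<i<m),&&\la=e_1+\dots+e_i,\\
&\La=\La_j\quad(m<j<N),&&\la=e_{j+1}+\dots+e_N,\\
&\La=\La(a)\quad(a\in\C),&&\la=a(e_{m+1}+\dots+e_N).
\end{align*}
The currents there are products of $\Gamma_i^\pm$, lattice operators, and the fields $C_j^+(z)$, $\partial_zC_j^-(z)$, $m\le j<N$. Here $C_j^\pm$ are the two vertex operators of a free boson $c_j$, and $\partial_z$ is the symmetric $q$-derivative.

\begin{lem}\label{ident}
We have $\F_\La\simeq\F(\la)$ for some value of $u$.
\end{lem}
\begin{proof}
On vectors of weight $\mu$, the boson $c_{k-1}$ has charge $-\mu_k$. The boson-fermion correspondence thus identifies the spaces $\Omega_\mu$ of the two modules. Up to signs depending on $\mu$, it sends $zC^+_{k-1}(z)$ to $\eta_k(z)$ and $C^-_{k-1}(z)$ to $\sum_r\xi_{k,-r}z^r$. So it sends $z\partial_zC^-_{k-1}(z)$ to $\zeta_k(z)$.

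After the change of variables of Section \ref{secdef}, the reduced currents of $\F_\La$ therefore act on $\Omega_\mu$ as \eqref{X} with $u=1$, multiplied by nonzero constants $\gamma_i^\pm(\mu)$. Both sets of currents satisfy (R1)--(R6). This forces
$$\gamma_i^+(\mu)\gamma_i^-(\mu+\alpha_i)=1,\qquad\gamma_i^+(\mu+\alpha_j)\gamma_j^+(\mu)=\gamma_j^+(\mu+\alpha_i)\gamma_i^+(\mu).$$
The $\alpha_i$, $i\in I$, form a basis of $Q$. So we can rescale the spaces $\Omega_\mu$ to make $\gamma_i^\pm=1$ for $i\in I$. Then $\gamma_N^+$ is a constant $u$.
\end{proof}

If $\la$ is integral, then all $k>m$ are resonant and $r_k=0$. The operators $\eta$ and $\xi$ of \cite{BM1} are then $\prod_k\eta_{k,0}$ and $\prod_k\xi_{k,0}$, up to signs. So $\eta\xi\F_\La$ is the irreducible submodule of $\F_\La$, and $\ker\eta$ is the maximal submodule. The space $\xi\eta\F_\La$ is identified with the irreducible quotient $\F_\La/\ker\eta$. Following \cite{KSU}, we understand $\operatorname{coker}\eta$ as this quotient.

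Conjecture 3.5 of \cite{BM1} states that, over $\Ug$,
\begin{align*}
&V(\La_i)=\ker\eta=\eta\xi\F_{\La_i}&&(i\in I),\\
&V(\La(a))=\F_{\La(a)}&&(a\notin\Z),\\
&V(\La(a))=\operatorname{coker}\eta=\xi\eta\F_{\La(a)}&&(a\in\Z_{>0}),\\
&V(\La(a))=\ker\eta=\eta\xi\F_{\La(a)}&&(a\in\Z_{\le0}).
\end{align*}
The weight $\La_m=\La(1)$ appears in both the first and the third line. The third line is the correct one.

\begin{thm}\label{TC}
The submodules of $\F_\La$ over $\E_{m|n}$ and over $\Ug$ are the same. If $\La=\La(a)$ and $q^{2a}\notin q^{2\Z}$, then $\F_\La$ is irreducible. In all other cases it has length $2^n$. Moreover, the following holds.
\begin{enumerate}
\item For all $n$, we have $V(\La_i)\simeq\eta\xi\F_{\La_i}$ for $0\le i<m$, and $V(\La_m)\simeq\F_{\La_m}/\ker\eta$.
\item Let $n=1$. Then $\ker\eta=\eta\xi\F_\La$, and
$$V(\La(a))\simeq\begin{cases}\F_{\La(a)}&(q^{2a}\notin q^{2\Z}),\\ \F_{\La(a)}/\ker\eta&(a\in\Z_{>0}),\\ \ker\eta&(a\in\Z_{\le0}).\end{cases}$$
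\item Let $n\geq2$. Then $\ker\eta$ has length $2^n-1$. For $m<j<N$, the module $V(\La_j)$ is the composition factor of $\F_{\La_j}$ with $S=\{j+1,\dots,N\}$. It is neither a submodule nor a quotient. If $q^{2a}\notin\{1,q^2\}$, then $V(\La(a))$ is not a subquotient of $\F_{\La(a)}$, and for $m\geq2$ it is not integrable.
\end{enumerate}
\end{thm}
\begin{proof}
The first claims, and those on $\ker\eta$, follow from Lemma \ref{ident} and Theorem \ref{TF}. The identifications are special cases of Theorem \ref{Thw}. For $\La_j$, $m\le j<N$, take $t=j+1$ and $a=1$ there. For (2), take $t=N$.

Finally, let $n\geq2$. On the highest weight vector of $V(\La(a))$ we have $K_m=q^a$ and $K_{m+1}=1$. For a weight in the list of Theorem \ref{Thw}, the condition $K_{m+1}=\pm1$ implies $K_m^2\in\{1,q^2\}$. This proves the last claim.
\end{proof}

For $n\geq2$ and $q^{2a}\notin q^{2\Z}$, the irreducible module $\F_{\La(a)}$ has no highest weight vector at all, since $n$ indices have type $0$.

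The same proof works over $\Us$ if the generators $H_{N,r}$ are left out of $\F_\La$. For $(m,n)=(2,1)$ this gives Conjectures 2.1 and 2.2 of \cite{KSU}, with the choice between kernel and cokernel made as in \cite{BM1}.

\appendix
\section{}\label{app}
In this Appendix we relate the Serre relations to the zeros of products of currents. We treat $E^+$. For $E^-$ one inverts $q$ in the forms $\omega_{ab}$ below and exchanges $\eta$ with $\zeta$.

Fix one of the relations \eqref{S3}--\eqref{S5}. Denote its variables by $x_1,\dots,x_k$, with $x_a$ attached to the node $i_a$. The relation has the form $\sum_\sigma c_\sigma E_\sigma=0$, where $\sigma$ runs over the orderings of the variables and $E_\sigma$ is the product of the currents in that order.

For $a\neq b$ with $A_{i_ai_b}\neq0$, draw an arrow $a\to b$ and put
$$\omega_{ab}=p_{i_ai_b}x_a-q^{A_{i_ai_b}}x_b .$$
For a set of arrows $T$, let $\omega_T$ be the product of its forms and $T^c$ its complement. Let $T_\sigma$ consist of the arrows $a\to b$ with $a$ to the left of $b$ in $\sigma$.

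Consider a smooth module on which the quadratic relations hold. By \eqref{EE0} and \eqref{EE}, there are nonzero constants $\kappa_\sigma$ such that $\Phi=\kappa_\sigma^{-1}\omega_{T_\sigma}E_\sigma$ does not depend on $\sigma$. The series $\Phi$ is regular, since any variable can be put last. The Serre relation becomes
$$\mathsf S\,\Phi=0,\qquad\mathsf S=\sum_\sigma c_\sigma\kappa_\sigma\,\iota_\sigma(\omega_{T_\sigma}^{-1}),$$
where $\iota_\sigma$ is the expansion in the region where the variables decrease in the order $\sigma$.

As rational functions, we have
\begin{equation}\label{rat}
\sum_\sigma c_\sigma\kappa_\sigma\,\omega_{T_\sigma}^{-1}=0 .
\end{equation}
This known identity in at most five variables can be checked by clearing denominators. It also follows from \cite[Theorem 3.3]{BM1}: in the modules $\F_\La$ we have $\mathsf S\Phi=0$ and $\Phi\ne0$, and we can multiply by all $\omega_{ab}$. For \eqref{S3} and \eqref{S4}, the identity depends only on the nodes involved, and $p$ can be absorbed in the variables. So it holds for $m=n$ too.

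By the proof of Proposition \ref{Zalg}, on each weight space, and up to a nonzero monomial,
\begin{equation}\label{Phi}
\Phi=\no{\Gamma^+_{i_1}(x_1)\cdots\Gamma^+_{i_k}(x_k)}\otimes\Bigl(\prod_{a<b}f_{ab}\Bigr)X^+_{i_1}(x_1)\cdots X^+_{i_k}(x_k),
\end{equation}
where
$$f_{ab}=\begin{cases}1&(A_{i_ai_b}=0,-1),\\ \omega_{ab}\omega_{ba}&(A_{i_ai_b}=1),\\ (x_a-x_b)\omega_{ab}\omega_{ba}&(A_{i_ai_b}=2),\\ (x_a-x_b)^{-1}&(A_{i_ai_b}=-2).\end{cases}$$
In the second case, $f_{ab}$ is $P(x_a,x_b)$ times a monomial. The series $\Phi$ vanishes under a specialization if and only if its second tensor factor does.

A {\it wheel} is a simple directed cycle whose forms have a common zero in $(\C^\times)^k$. Equivalently, the product of the numbers $q^{A_{i_ai_b}}p_{i_ai_b}^{-1}$ along the cycle is $1$. Cycles of length two are never wheels.

\begin{lem}\label{dist}
{\rm(i)} If $T$ contains no wheel, then $\omega_{T^c}\mathsf S=0$.

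{\rm(ii)} Let $T$ be a wheel $a_1\to\dots\to a_l\to a_1$. Let $\varphi_T=\sum c_\sigma\kappa_\sigma\omega_{T^c\setminus T_\sigma}$, the sum being over those $\sigma$ in which $a_1,\dots,a_l$ appear in this order. If the Serre relation holds, then $\varphi_T\Phi$ vanishes on the common zero set of the forms of $T$.
\end{lem}
\begin{proof}
(i) Suppose first that $T$ has no directed cycle. Then $T\subset T_\rho$ for some ordering $\rho$. The denominator of $\omega_{T^c}/\omega_{T_\sigma}$ is $\omega_{T\cap T_\sigma}$, and its factors are expanded in the same way by $\iota_\sigma$ and $\iota_\rho$. Hence $\omega_{T^c}\mathsf S=0$ by \eqref{rat}.

In general, $\omega_{T^c}\mathsf S$ is thus killed by $\omega_{T\setminus T'}$ for every $T'\subset T$ without directed cycles. These polynomials have no common zero in $(\C^\times)^k$: at a given point, take for $T'$ the arrows of $T$ whose forms vanish there. So they generate the unit ideal in the ring of Laurent polynomials.

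(ii) Up to a monomial, the form of the $j$-th arrow is $1-y_j$, where $y_j$ is a constant multiple of $x_{a_{j+1}}/x_{a_j}$. We have $y_1\cdots y_l=1$. Take $y_1,\dots,y_{l-1}$ as a part of a coordinate system. By (i), $\omega_{T^c}\mathsf S$ is killed by each $1-y_j$. So its coefficients do not depend on the exponents of $y_1,\dots,y_{l-1}$.

The term of $\sigma$ is a Laurent polynomial times geometric series in those $y_j$ whose arrows are in $T_\sigma$. If the $j$-th arrow, $j<l$, is not in $T_\sigma$, then the exponent of $y_j$ in this term is bounded above. Looking at large exponents, we find that $\omega_{T^c}\mathsf S$ equals $\varphi_T\,\delta(y_1)\cdots\delta(y_{l-1})$ times a monomial. Multiply by $\Phi$.
\end{proof}

\begin{lem}\label{serre}
The Serre relations hold in $V(M)$.
\end{lem}
\begin{proof}
Expand the product of the fields \eqref{X} in \eqref{Phi} by Wick's theorem, with the normal ordering from Lemma \ref{prod}. Contractions occur only between nodes with $A_{ij}=1$, and their denominators are cancelled by $f_{ab}$. The factor $(x_a-x_b)^{-1}$ occurs only in \eqref{S3}. There the two currents of node $i$ both contain a fermion which is never contracted, so each normally ordered product is divisible by $x_a-x_b$.

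Hence each term of the expansion is $\omega_{T^c}$ times a regular series. Here $T$ consists of both arrows between $a$ and $b$ for all pairs which are contracted or satisfy $A_{i_ai_b}<0$. By Lemma \ref{dist}(i), it suffices to check that $T$ has no wheel. Note that each fermion is contracted at most once.

For \eqref{S3} and \eqref{S4}, the graph underlying $T$ is a forest, so there is no wheel.

For \eqref{S5} with $(m,n)=(2,1)$, the graph joins $y$ to the four other variables, and contains a partial matching between $\{z_1,z_2\}$ and $\{w_1,w_2\}$. Its cycles are triangles, with product $q^{-1}p^{\pm1}$.

For \eqref{S5} with $(m,n)=(1,2)$, the graph contains the four edges between $\{z_1,z_2\}$ and $\{w_1,w_2\}$, and at most one edge from $y$ to each of these two sets. Its cycles have length $3$, $4$, or $5$, with products $qp^{\pm1}$, $q^{-4}$, or $q^{-1}p^{\pm1}$.

None of these products is $1$, by \eqref{gen}.
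\end{proof}

\begin{lem}\label{wheel}
Let $m\geq2$. In a smooth $\A$-module, $\Phi$ vanishes at $z_1=qw$, $z_2=q^{-1}w$ in the following cases:
\begin{enumerate}
\item relation \eqref{S3} with $a=E^+_{i-1}$, $b=E_i^+$, where $m+1<i\le N$;
\item relation \eqref{S4} with $a=E_m^+$, if also $y=w$;
\item relation \eqref{S5} with $(m,n)=(2,1)$, $a=E_2^+$, $b=E_3^+$, if also $y=w_1=w$.
\end{enumerate}
\end{lem}
\begin{proof}
The wheel is $z_2\to z_1\to w\to z_2$ in case (1), and $z_1\to w\to z_2\to y\to z_1$ in cases (2) and (3). Regular series form a torsion free module over Laurent polynomials. So, by Lemma \ref{dist}(ii), it is enough to show that $\varphi_T$ is not identically zero on the wheel.

In cases (1) and (2), the sum $\varphi_T$ has one term, with $c_\sigma=1$. Its factors are forms of reversed arrows of the wheel, and they do not vanish on it.

In case (3), the variable $w_2$ can be inserted in five places. The two words $abbac$ cancel. Up to a common sign, the words $abacb$, $ababc$, $babac$ have coefficients $-[2]$, $1$, $-1$. For the ordering $\sigma$ with $w_2$ last, $\omega_{T^c\setminus T_\sigma}$ does not vanish on the wheel; for the arrow $y\to w_1$ this uses $p\neq q$. By \eqref{EE0} and \eqref{EE}, the quotient of $\varphi_T$ by $\kappa_\sigma\omega_{T^c\setminus T_\sigma}$ is, up to sign,
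$$-[2]+\frac{y-q^{-1}pw_2}{q^{-1}y-pw_2}\Bigl(1+\frac{(qw_2-z_1)(qw_2-z_2)}{(qz_1-w_2)(qz_2-w_2)}\Bigr).$$
At $y=1$, $z_1=q$, $z_2=q^{-1}$ it equals
$$\frac{(q^2-q^{-2})(1-qp)\,w_2}{(q^{-1}-pw_2)(w_2-q^2)},$$
which is not zero by \eqref{gen}.
\end{proof}

\end{document}
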